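\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A short proof of the Ornstein--Uhlenbeck escape bound\\
for stochastic limit cycle oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Bressloff and MacLaurin for the
probability that a noisy limit cycle oscillator in $\R^d$ leaves a tube of radius
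$a$ by time $T$. The estimate compares this probability with the first hitting
time distribution of a scalar Ornstein--Uhlenbeck process. Our proof never uses
the stochastic phase equation. It consists of one identity for the vector field in
Floquet coordinates, Ito's lemma for a smoothed norm, and a change of time. As
originally stated, the estimate is false for very thin tubes. We prove it, with
the original comparison process, under the additional condition
$a^2\geq 32(d-1)\lambda\epsilon\min\{T,1/b\}$, where $\lambda\epsilon$ bounds the
variance of the transverse noise and $b$ is the rate of attraction to the cycle. A
planar example shows that this condition is necessary, up to the value of the
constant.
\end{abstract}

\noindent\textbf{Key words.} stochastic oscillators, Floquet theory, first hitting times

\smallskip
\noindent\textbf{AMS subject classifications.} 60H10, 60G44, 34C15

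\section{Introduction}

The phase of a noisy oscillator is meaningful only while the oscillator stays close
to its limit cycle, so any phase reduction requires an estimate of the time of
escape. Take $d\geq2$ and let $u_t\in\R^d$ solve the Ito stochastic differential
equation (SDE)
\begin{equation}\label{sde}
du_t=F(u_t)\,dt+\sqrt{\epsilon}\,G(u_t)\,dW_t .
\end{equation}
Here $\epsilon>0$, $F\in C^2$, the matrix $G$ is Lipschitz, and $W_t$ is a Brownian
motion with covariance $tQ$. We assume that the noiseless system has a stable limit
cycle of frequency $\omega_0$, parameterized by a $2\pi$-periodic function $\Phi$
with
\begin{equation}\label{cycle}
\omega_0\Phi'(\theta)=F(\Phi(\theta)).
\end{equation}
Bressloff and MacLaurin \cite{BM}, adapting a method of Inglis and MacLaurin
\cite{IM}, assign a phase $\beta_t$ to $u_t$ by a variational principle in a norm
weighted by Floquet vectors. Their main result \cite[Theorem 4.1]{BM} has two
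parts: (i) the phase is well defined while the weighted distance from $u_t$ to
$\Phi(\beta_t)$ is at most $a$, and (ii) this distance is no more likely to reach
$a$ by time $T$ than a certain scalar Ornstein--Uhlenbeck (OU) process is to reach
$a/2$.\footnote{All references to \cite{BM} are to the arXiv text. We have not
compared it with the journal version.}

In this paper we give a short proof of this result. The argument in \cite{BM}
derives an exact SDE for the phase, with all of its cross-variations, and
substitutes it into an SDE for the amplitude. It then shows that the two decouple
to first order and estimates the remaining terms, using several stopping times. We
regard the phase and amplitude instead as coordinates of the point $u_t$. The
derivative of the amplitude coordinate annihilates motion in the phase direction,
whatever its speed, so the phase equation is not needed. The transverse drift is
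read off from a two-line identity. Ito's lemma for a smoothed norm, applied up to a
single stopping time, then reduces the problem to a scalar martingale inequality.

The statement needs one correction. Part (ii) is asserted in \cite{BM} for radii as
small as $O(\epsilon/b)$, where $b$ is the transverse decay rate, and
\emph{in that generality it is false} (Proposition~\ref{prop}). We prove it under
the additional condition \eqref{cond}, which is necessary up to a constant factor.
The condition holds for every $T$ once $a$ exceeds a fixed multiple of
$\sqrt{\epsilon/b}$, which is the regime singled out in \cite{BM} as the useful one.
We keep the original starting point, threshold, drift and variance of the OU
process, and no prefactor is introduced. Part (i) is proved as stated.

The rest of this section describes earlier work and the ideas that we borrow. We
set up the coordinates in \S2 and obtain the amplitude equation in \S3. The theorem
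and the counterexample are stated in \S4 and proved in Appendices A and B.

\subsection{Exponential estimates of the escape time}

Finite-time exit estimates based on Lyapunov functions go back to Kushner
\cite{Kushner}. For limit cycles, Giacomin, Poquet and Shapira \cite{GPS} use
Floquet theory to control the distance to the cycle over exponentially long times.
The variational method has since been extended to chemical reaction networks
\cite{BM2} and to spatially extended patterns \cite{Mac}, and martingale bounds for
tubes around trajectories of contracting systems are given by Liu, Jafarpour and
Chen \cite{LJC}. These works bound the escape probability by explicit functions of
the parameters, rather than by a hitting time distribution.

\subsection{Comparison with an Ornstein--Uhlenbeck process}

A second approach is to dominate the amplitude by a simpler diffusion, in the
tradition of Ikeda and Watanabe \cite{IW} and Hajek \cite{Hajek}. For additive
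isotropic noise, Pham, Mallein and Slotine \cite{PMS} obtain by coupling a
comparison with a $d$-dimensional OU process. The transverse noise of an oscillator
is in general neither additive nor isotropic, and we know of no proof of the scalar
comparison other than the argument in \cite{BM}.

We take from \cite{BM} the weighted norm, the amplitude variable $w_t$, and the
idea of concluding with a change of time. Lemma~\ref{lem} is a condensed form of
that last step. Moving coordinates around a periodic orbit are classical
\cite{Hale}, and Bonnin \cite{Bonnin} uses the Floquet frame for noisy oscillators.
Replacing $|y|$ by $(|y|^2+\delta^2)^{1/2}$ is a standard regularization. Our
contribution is the shorter route through these ingredients, together with the
correct range of validity.

\section{Variational phase}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner
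product, and $\norm{\cdot}$ for the operator norm of a linear or bilinear map. Let
$\e$ be the first coordinate vector of $\R^d$ and let $E=\e^\perp$.

\subsection{Floquet frame and weighted norm}

Our hypothesis on the cycle is the one made in \cite{BM}. Set
$J(\theta)=DF(\Phi(\theta))$. There are a real, invertible, $2\pi$-periodic matrix
$P(\theta)$ and a matrix $\cS=\mathrm{diag}(0,\nu_2,\ldots,\nu_d)$, with
$\nu_i\leq-b<0$, such that
\begin{equation}\label{floquet}
P\e=\Phi',\qquad JP=\omega_0P'+P\cS .
\end{equation}
The second relation is the differential form of the Floquet decomposition. It shows
that $P\in C^2$. Note that
\begin{equation}\label{stable}
\cS y\in E\quad\text{and}\quad\langle y,\cS y\rangle\leq-b|y|^2
\qquad\text{for all }y\in E.
\end{equation}
The weighted inner product is
$\langle u,v\rangle_\theta=\langle P^{-1}(\theta)u,P^{-1}(\theta)v\rangle$, with
norm $\norm{\cdot}_\theta$. Put $A=P^{-1}P'$ and
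\begin{equation}\label{a0}
a_0=\Big(2\max_\theta|A^\top(\theta)\e|\Big)^{-1}.
\end{equation}
This is the largest radius allowed in \cite{BM}, where $|A^\top\e|$ appears as the
weighted norm of $\Phi''-(PP^\top)'(PP^\top)^{-1}\Phi'=-PA^\top\e$.\footnote{The
number $a_0$ is finite. Otherwise $P^{-\top}\e$ would be constant, and
$\langle P^{-\top}\e,\Phi'\rangle=1$ would contradict the periodicity of $\Phi$.}

\subsection{The phase as a coordinate}

The variational phase is the continuous solution of $\G(u_t,\beta_t)=0$, where
\[
\G(z,\theta)=-2\langle z-\Phi(\theta),\Phi'(\theta)\rangle_\theta,
\qquad \M(z,\theta)=\tfrac12\,\partial_\theta\G(z,\theta).
\]
We fix $u_0,\beta_0$ with $\G=0$ and $\M>0$, and let $[0,\tau)$ be the maximal
interval on which the solution exists with $\M>0$.

Let $y=P^{-1}(\theta)(z-\Phi(\theta))$. Then $\G=-2\langle y,\e\rangle$ and
$\partial_\theta y=-\e-Ay$, so that
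\begin{equation}\label{M}
\M=1+\langle Ay,\e\rangle .
\end{equation}
Hence, in terms of the amplitude $w_t=P^{-1}(\beta_t)(u_t-\Phi(\beta_t))$, the
variational condition says that $w_t\in E$. In other words,
\begin{equation}\label{Psi}
u_t=\Psi(\beta_t,w_t),\qquad
\Psi:\R\times E\to\R^d,\quad \Psi(\theta,y)=\Phi(\theta)+P(\theta)y,
\end{equation}
and $|w_t|=\norm{u_t-\Phi(\beta_t)}_{\beta_t}$. Since
$\partial_\theta\Psi=P(\e+Ay)$, the derivative of $\Psi$ is invertible exactly when
$\M\neq0$. By \eqref{a0} and \eqref{M}, we have $\M\geq1/2$ on the tube
\[
\K=\{(\theta,y)\in\R\times E:\ |y|\leq a_0\},
\]
which is compact modulo $2\pi$. The inverse function theorem therefore provides a
number $\eta>0$ and finitely many (modulo $2\pi$) local $C^2$ inverses of $\Psi$,
with values in $\{\M>0\}$, that have the following property. For each $k\in\K$, one
of them is defined on the ball of radius $\eta$ about $\Psi(k)$ and maps $\Psi(k)$
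to $k$. We do not need $\Psi$ to be globally injective.

\section{Amplitude equation}

Let $Y$ denote the $E$-component of a local inverse, and set $L=DY$. The
derivatives of $Y$ at $\Psi(\theta,y)$ are continuous periodic functions of
$(\theta,y)$, so they are bounded on $\K$. Differentiating $Y(\Psi(\theta,y))=y$
gives
\begin{equation}\label{L}
L\,\partial_\theta\Psi=0,\qquad LPz=z\quad\text{for }z\in E .
\end{equation}
Now Taylor expand $F$ about $\Phi(\theta)$, and use \eqref{cycle} and
\eqref{floquet}:
\[
F(\Psi)=\omega_0\Phi'+JPy+\cR=\omega_0\,\partial_\theta\Psi+P\cS y+\cR,
\qquad |\cR|\leq\tfrac12\sup_{\Psi(\K)}\norm{D^2F}\,|Py|^2 .
\]
Applying $L$ removes the first term on the right, and leaves the key identity
\begin{equation}\label{key}
LF(\Psi)=\cS y+L\cR .
\end{equation}

As long as $(\beta_t,w_t)$ is in $\K$, we have $w_t=Y(u_t)$, where the local
inverse is changed each time $u_t$ has moved a distance $\eta/2$. These times do
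not accumulate, because $u_t$ is continuous. Ito's lemma and \eqref{key} thus give
\begin{equation}\label{amp}
dw_t=(\cS w_t+\gamma_t)\,dt+\sqrt\epsilon\,\bar G\,dW_t,\qquad
|\gamma_t|\leq\tfrac12\big(C_1\epsilon+C_2|w_t|^2\big).
\end{equation}
Here $\bar G=LG$ and
$\gamma=L\cR+\frac\epsilon2\sum_{i,j}(GQG^\top)_{ij}\partial_i\partial_jY$, and
$C_1,C_2$ are any positive constants with
\begin{equation}\label{C}
C_1\geq\sup_\K\Big|\sum_{i,j}(GQG^\top)_{ij}\,\partial_i\partial_jY\Big|,\qquad
C_2\geq\sup_\K\big(\norm{L}\norm{P}^2\big)\,\sup_{\Psi(\K)}\norm{D^2F}.
\end{equation}
Neither $\epsilon$ nor $\cS$ appears in \eqref{C}. Finally, let $\lambda>0$ be any
upper bound for $\norm{\bar GQ\bar G^\top}$ on $\K$. Since $\bar G$ has range in
$E$,
\begin{equation}\label{trace}
\mathrm{tr}\,(\bar GQ\bar G^\top)\leq(d-1)\lambda .
\end{equation}
(Solving \eqref{L} gives $L=[I-\M^{-1}(\e+Ay)\e^\top]P^{-1}$. Hence $\bar G$ is the
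matrix of the same name in \cite{BM}, and the constant $\lambda$ used there is an
admissible choice.)

\section{Bounds on the probability of escape}

Let $p^{(-b)}_{\bar x,\bar a}$ be the density of the first time at which the OU
process
\begin{equation}\label{OU}
dZ_t=-bZ_t\,dt+dB_t,\qquad Z_0=\bar x,
\end{equation}
hits $\bar a$, where $B$ is a standard scalar Brownian motion. Following \cite{BM},
we consider radii in
\[
I(\epsilon,b)=\Big\{a>0:\ C_1\epsilon+C_2a^2\leq\frac{ba}{2}\ \text{ and }\ a\leq a_0\Big\}.
\]
The constants $C_1$ and $C_2$, whose values are left unspecified in \cite{BM}, are
given here by \eqref{C}. Suprema over $s\in[0,T]$ are understood to be restricted
to $s<\tau$.

\begin{theorem}\label{thm}
Let $a\in I(\epsilon,b)$ and $T>0$.
\begin{enumerate}
\item[(i)] If $\sup_{s\in[0,T]}\norm{u_s-\Phi(\beta_s)}_{\beta_s}\leq a$, then
$T<\tau$.
\item[(ii)] Suppose that $x:=\norm{u_0-\Phi(\beta_0)}_{\beta_0}<a/2$ and that
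\begin{equation}\label{cond}
a^2\geq32(d-1)\lambda\epsilon\,m,\qquad m:=\min\{T,1/b\}.
\end{equation}
Then, with $\bar x=x/\sqrt{\lambda\epsilon}$ and
$\bar a=a/(2\sqrt{\lambda\epsilon})$,
\begin{equation}\label{bound}
\PP\Big(\sup_{s\in[0,T]}\norm{u_s-\Phi(\beta_s)}_{\beta_s}\geq a\Big)
\leq\int_0^Tp^{(-b)}_{\bar x,\bar a}(t)\,dt .
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4.1]{BM} with the hypothesis \eqref{cond} added. The next
result shows that such a hypothesis cannot be avoided.

\begin{proposition}\label{prop}
Let $d=2$ and $G=Q=I$. Let $F$ be a smooth, compactly supported vector field that
is given in polar coordinates by $\dot r=-b(r-1)$, $\dot\theta=\omega_0$ for
$1/4\leq r\leq2$, and let $u_0$ lie on the unit circle. For every $\lambda>0$ there
is a constant $c>0$, depending only on $\lambda$, such that \eqref{bound} fails
whenever $0<a\leq1/4$ and $a^2\leq c\,\epsilon\min\{T,1/b\}$.
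\end{proposition}

In particular, fix any values of $C_1,C_2,\lambda,b$ and $T$. For small $\epsilon$,
the radius $a=\epsilon^{3/4}$ belongs to $I(\epsilon,b)$ and violates
\eqref{bound}. The discrepancy can be traced to the lemma in the appendix of
\cite{BM}. That lemma bounds a remainder by $C_1\epsilon|w|+C_2|w|^3$, but the
remainder contains the term $\frac\epsilon2\mathrm{tr}(\bar GQ\bar G^\top)$, which
in general does not vanish at $w=0$.

\begin{rem}
Condition \eqref{cond} holds automatically when the right-hand side of
\eqref{bound} is small. Indeed, if \eqref{cond} fails then $\bar a^2<8(d-1)m$. The
Gaussian variable $Z_m$ has nonnegative mean and variance
$(1-e^{-2bm})/(2b)\geq2m/5$, so the right-hand side of \eqref{bound} is at least
\[
\PP(Z_m\geq\bar a)\geq p_d:=\PP\big(\xi\geq\sqrt{20(d-1)}\big),
\]
where $\xi$ is standard normal. Thus the original statement is true, for every
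$a\in I(\epsilon,b)$, whenever the bound it asserts is less than $p_d$. It is true
for all $a\in I(\epsilon,b)$ and all $T$ if the bound is multiplied by $1/p_d$.
\end{rem}

\begin{rem}
Choosing $\delta=\sqrt{(d-1)\lambda\epsilon m/2}$ in \eqref{path} below shows, for
any $a\leq a_0$, that \eqref{bound} holds with $\bar a=\ell/\sqrt{\lambda\epsilon}$,
where
\[
\ell=a-\tfrac12(C_1\epsilon+C_2a^2)m-\sqrt{2(d-1)\lambda\epsilon m},
\]
provided that $\ell>x$. When $\sqrt{\epsilon/b}\ll a\ll b$, the threshold $a/2$ can
therefore be raised to $\rho a$ for any fixed $\rho<1$, as anticipated in
\cite[Remark 1]{BM}.
\end{rem}

\begin{rem}
The exponential time scale follows by Kushner's method \cite{Kushner}. The
generator of \eqref{OU} maps $h(z)=e^{bz^2/2}$ to $\frac b2(1-bz^2)h(z)\leq b/2$, so
$h(Z_t)+b(T-t)/2$ is a nonnegative supermartingale on $[0,T]$. By the maximal
inequality, the right-hand side of \eqref{bound} is at most
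\[
\Big(\exp\Big\{\frac{bx^2}{2\lambda\epsilon}\Big\}+\frac{bT}{2}\Big)
\exp\Big\{-\frac{ba^2}{8\lambda\epsilon}\Big\}.
\]
\end{rem}

\section{Discussion}

The escape bound rests on two facts. In Floquet coordinates the transverse drift is
$\cS w$ up to a small remainder, and the curvature of the norm, once smoothed,
costs only a distance of order $\sqrt{\epsilon m}$. The second fact also explains
why the comparison breaks down in tubes thinner than this. Neither fact requires
any information about how the phase evolves.

The proof uses $\cS$ only through \eqref{floquet} and \eqref{stable}. It therefore
applies unchanged when $\cS$ contains real $2\times2$ blocks for complex conjugate
exponents. An additional drift of order $\epsilon$, such as a Stratonovich
correction, affects only $C_1$. We have not tried to optimize the constant in
\eqref{cond}.

\appendix

\section{Proof of Theorem \ref{thm}}

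\begin{proof}
(i) Suppose that $\tau\leq T$. On $[0,\tau)$ the process $u_t$ stays in the compact
set $\Psi(\K)$, so it does not explode and is continuous at $\tau$. Choose $s<\tau$
such that $|u_t-u_s|<\eta$ for all $t\in[s,\tau]$. The local inverse at
$(\beta_s,w_s)\in\K$ then continues $(\beta_t,w_t)$ beyond $\tau$ with $\M>0$, which
is a contradiction.

(ii) Let $\sigma$ be the first time at which $|w_t|=a$. By (i), equation
\eqref{amp} holds up to time $\sigma$, and the event in \eqref{bound} is
$\{\sigma\leq T\}$. For $\delta>0$ and $y\in E$, define
\[
V(y)=\sqrt{|y|^2+\delta^2}-\delta .
\]
Then $|y|-\delta\leq V\leq|y|$. Since $\nabla V=y/(V+\delta)$ and
$|y|^2=V(V+2\delta)$, we also have, using \eqref{stable},
\[
|\nabla V|\leq1,\qquad D^2V\leq\delta^{-1}I,\qquad
\langle\nabla V,\cS y\rangle\leq-\frac{b|y|^2}{V+\delta}\leq-bV .
\]
Ito's lemma, together with \eqref{amp} and \eqref{trace}, now gives for
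$t\leq\sigma$
\[
dV(w_t)\leq\big(-bV(w_t)+\kappa\big)\,dt+\sqrt{\lambda\epsilon}\,dM_t,\qquad
\kappa=\frac{C_1\epsilon+C_2a^2}{2}+\frac{(d-1)\lambda\epsilon}{2\delta}.
\]
Here $M_t=\lambda^{-1/2}\int_0^{t\wedge\sigma}\langle\nabla V(w_s),\bar G\,dW_s\rangle$
is a continuous martingale with $d\langle M\rangle_t\leq dt$. Multiply by $e^{bt}$
and integrate. On $\{\sigma\leq T\}$ we have $(1-e^{-b\sigma})/b\leq m$, and
therefore
\begin{equation}\label{path}
a-\delta\leq V(w_\sigma)\leq\kappa m+
e^{-b\sigma}\Big(x+\sqrt{\lambda\epsilon}\int_0^\sigma e^{bs}\,dM_s\Big).
\end{equation}
Take $\delta=a/8$. The first term of $\kappa m$ is at most $a/4$ because
$a\in I(\epsilon,b)$, and the second is at most $a/8$ by \eqref{cond}. Hence
$a-\delta-\kappa m\geq a/2$, and on $\{\sigma\leq T\}$
\[
e^{-b\sigma}\Big(\bar x+\int_0^\sigma e^{bs}\,dM_s\Big)\geq\bar a .
\]
Lemma~\ref{lem} completes the proof.
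\end{proof}

\begin{lemma}\label{lem}
Let $M$ be a continuous martingale with $d\langle M\rangle_t\leq dt$, let
$N_t=\int_0^te^{bs}\,dM_s$, and let $0\leq\bar x<\bar a$. Then
\[
\PP\big(e^{-bt}(\bar x+N_t)\geq\bar a\text{ for some }t\leq T\big)
\leq\int_0^Tp^{(-b)}_{\bar x,\bar a}(t)\,dt .
\]
\end{lemma}

\begin{proof}
The Dambis--Dubins--Schwarz theorem \cite[Theorems V.1.6 and V.1.7]{RY} states that
a continuous local martingale started at zero can be written, on an enlarged
probability space, as $N_t=B_{\langle N\rangle_t}$ with $B$ a standard Brownian
motion. Put $\phi(t)=\int_0^te^{2bs}\,ds$, so that $\langle N\rangle_t\leq\phi(t)$.
Comparing means and covariances shows that
\begin{equation}\label{doob}
Z_t=e^{-bt}\big(\bar x+B_{\phi(t)}\big)
\end{equation}
has the law of the OU process \eqref{OU}. (This is Doob's representation
\cite{Doob}.) Suppose that $\bar x+N_t\geq e^{bt}\bar a$ for some $t\leq T$, and
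choose $s\leq t$ with $\phi(s)=\langle N\rangle_t$. Then
$Z_s=e^{-bs}(\bar x+N_t)\geq e^{b(t-s)}\bar a\geq\bar a$, so $Z$ hits $\bar a$ by
time $T$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

\begin{proof}
Here $\Phi(\theta)=(\cos\theta,\sin\theta)$, the matrix $P$ has columns $\Phi'$ and
$\Phi$, and $\cS=\mathrm{diag}(0,-b)$. Thus $a_0=1/2$, $x=0$, and $|w_t|=|r_t-1|$
with $r_t=|u_t|$. Let $\sigma$ be the first time at which $|r_t-1|=a$. Set
$q=a/\sqrt{\epsilon m}$ and $n=\lfloor T/m\rfloor\geq1$. It suffices to show that
$\PP(\sigma>T)<\PP(\sup_{t\leq T}Z_t<\bar a)$ when $q$ is small.

Suppose that $q^2\leq1/12$, so that $2ba^2\leq\epsilon/6$. Before time $\sigma$,
the drift of $(r_t-1)^2$ is
\[
-2b(r-1)^2+\epsilon\,\frac{r-1}{r}+\epsilon
\geq-\frac\epsilon6-\frac\epsilon3+\epsilon=\frac\epsilon2 .
\]
Hence $\mathbb E\sigma\leq2a^2/\epsilon$ and $\PP(\sigma>m)\leq2q^2$, from any
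starting point with $|r-1|\leq a$. The Markov property gives
\begin{equation}\label{upper}
\PP(\sigma>T)\leq(2q^2)^n .
\end{equation}

On the other hand, \eqref{doob} shows that $Z$ stays below $\bar a$ on $[0,T]$ if
$B$ does so on $[0,\phi(T)]$. Since $T\leq2nm$ and $bm\leq1$, we have
$\phi(T)\leq Te^{2bT}\leq me^{6n}$. Moreover $\bar a=q\sqrt m/(2\sqrt\lambda)$. If
$q\leq2\sqrt\lambda$, the reflection principle yields
\begin{equation}\label{lower}
\PP\Big(\sup_{t\leq T}Z_t<\bar a\Big)
\geq\PP\Big(|\xi|<\frac{qe^{-3n}}{2\sqrt\lambda}\Big)
\geq\frac{qe^{-3n}}{6\sqrt\lambda},
\end{equation}
because $\PP(|\xi|<s)\geq s/3$ for a standard normal $\xi$ and $0\leq s\leq1$. If
in addition $2e^3q^2\leq1$ and $12e^3\sqrt\lambda\,q<1$, then
$(2e^3q^2)^n\leq2e^3q^2<q/(6\sqrt\lambda)$. The upper bound \eqref{upper} is then
strictly smaller than the lower bound \eqref{lower}. All the conditions imposed on
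$q$ hold when $q^2\leq c$, for a constant $c>0$ that depends only on $\lambda$.
\end{proof}

\end{document}
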